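\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Generic critical roughness of surfaces driven by an oblique particle flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conserved surface growth under an oblique particle beam is studied at the
onset of its transverse ripple instability. Earlier renormalization group
treatments imposed either tilt invariance or detailed balance, together with
an up-down symmetry. Without these assumptions there are six marginal
couplings, and we derive their complete one-loop flow in $d=3-\varepsilon$
substrate dimensions. The fixed points proposed earlier are unstable,
including the one with roughness exponent $\chi_\perp=1/3$ in $d=2$. For a
non-negative cubic slope current, exactly \textit{two} stable fixed points
exist. Both are new and violate detailed balance. At both, the parallel
dynamic exponent equals $2$ to all orders, and
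$\chi_\perp=\varepsilon/2+O(\varepsilon^2)$,
$\chi_\parallel=\varepsilon/4+O(\varepsilon^2)$. They differ in the
correlation length exponent and in a universal fluctuation-response ratio.
\end{abstract}
\maketitle

\section{Introduction}

In molecular beam epitaxy (MBE), atoms rarely leave a surface once they have
landed on it. The height therefore relaxes through a conserved current, while
the beam supplies a non-conserved noise \cite{Villain,LaiDasSarma}. An inclined
beam also singles out a ``parallel'' direction in the substrate
\cite{Marsili}. The effective surface tension then has a parallel and a
transverse component. When the transverse one changes sign, ripples form
along the beam. Only one parameter has to be tuned to reach this threshold,
so it is the natural place to look for universal anisotropic roughness.

Schmittmann, Pruessner and Janssen (SPJ) \cite{SPJ,SPJ2} analyzed the
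threshold in a model that is invariant under transverse tilts of the surface.
They found the upper critical dimension $d_c=3$ and a fixed point with
$\chi_\perp=1-d/3$ to all orders. In $d=2$, their one-loop estimate for the
parallel roughness exponent is $1/9$. Janssen and Stenull (JS) \cite{JS}
pointed out that the beam fixes the orientation of the substrate, so that tilt
invariance cannot be expected. They dropped it and imposed detailed balance
instead. The resulting Hamiltonian also describes elastic phase transitions,
and contains those of Refs.~\cite{FIS,GP} as special cases. Both studies
assume an up-down symmetry, whose violation JS left for future work.

None of these three properties is enforced by the growth process. Here we keep
every relevant and marginal term allowed by conservation, translation
invariance and transverse isotropy. The SPJ and JS theories are invariant
subspaces of the resulting flow, and we reproduce their one-loop results
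there. Both subspaces, however, are repulsive. The generic threshold is
governed by two other fixed points, at which the parallel and transverse
slopes are coupled \textit{in one direction only}.

Two other lines of work are related. The isotropic growth equation with all
its marginal terms was treated by Sherman and Pruessner \cite{SP}, who found
that the terms breaking up-down symmetry die out at its stable fixed point.
One-way couplings have been studied for order parameters coupled to a
conserved density or to each other \cite{AT,YGM}. In Ref.~\cite{YGM}, the
one-way fixed points are unstable once the reverse coupling is admitted. The
ones found below attract it.

Section II sets up the model and Section III recalls the roughness exponents.
Section IV gives the all-order constraints, the one-loop flow and the
classification of its stable fixed points. Section V contains the exponents,
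and Section VI discusses the limits of the analysis. The loop integrals are
evaluated in the Appendix.

\section{The model}

Let $h(x_\parallel,\mathbf r_\perp,t)$ be the height in the co-moving frame.
Throughout, $\nabla$ acts on the $d-1$ transverse coordinates only. The growth
equation is
\begin{equation}
\partial_t h=\partial_\parallel J_\parallel+\nabla\cdot\mathbf J+\xi,\qquad
\langle\xi(\mathbf r,t)\xi(\mathbf r',t')\rangle
=2\,\delta(\mathbf r-\mathbf r')\,\delta(t-t'),
\label{langevin}
\end{equation}
where $(J_\parallel,\mathbf J)$ is minus the surface current. It depends on
derivatives of $h$ and is covariant under transverse rotations and
reflections. We take
\begin{align}
J_\parallel&=B\,\partial_\parallel h+\Omega\,\nabla^2h+\frac b2(\nabla h)^2,
\nonumber\\
J_i&=\Big[\tau+a\,\partial_\parallel h+\frac g2(\nabla h)^2\Big]\partial_ih
-K\partial_i\nabla^2h+\frac\sigma2\,\partial_i(\nabla h)^2
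+\rho\,\partial_j\big[\partial_ih\,\partial_jh-\delta_{ij}(\nabla h)^2\big],
\label{currents}
\end{align}
with $B,K>0$. Section IV\,A shows that this list is complete. The parameters
$B$ and $\tau$ are the tensions $\tau_\parallel$ and $\tau_\perp$ of SPJ, and
$\tau$ is tuned to its critical value.

The couplings $a$, $b$ and $g$ are Taylor coefficients of the slope-dependent
current. The parallel slope acts on the transverse current through $a$, and
the transverse slope acts on the parallel current through $b$. The $\Omega$
term makes the drift along the beam dispersive. The $\sigma$ term is the
Villain--Lai--Das Sarma nonlinearity, and the $\rho$ term is the Hessian
nonlinearity of Refs.~\cite{Escudero,SP}, which vanishes identically in $d=2$.

Under the up-down transformation $(h,x_\parallel)\to(-h,-x_\parallel)$, the
couplings $a,b,g$ are \textit{even} and $\Omega,\sigma,\rho$ are \textit{odd}.
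The earlier theories have no odd couplings, and in addition
\begin{equation}
\text{SPJ:}\quad b=-a,\ \ g=0;\qquad\qquad \text{JS:}\quad b=a .
\end{equation}
For $a\ne b$ the drift in Eq.~(\ref{langevin}) is not a gradient. The
reflection $x_\parallel\to-x_\parallel$ reverses $a,b,\Omega$ together, and we
identify fixed points related by it.

It is convenient to introduce
\begin{equation}
c=a+b,\qquad G=g-\frac{c^2}{4B},\qquad
T=\tau+as+\frac g2p^2 ,
\label{defG}
\end{equation}
where $s=\partial_\parallel h$ and $\mathbf p=\nabla h$. Small fluctuations
about a plane with slopes $(s,\mathbf p)$ decay at the rate
\begin{equation}
R_0=B\Big(k_\parallel+\frac{c\,\mathbf p\cdot\mathbf k}{2B}\Big)^2+Kk^4+Tk^2
+G(\mathbf p\cdot\mathbf k)^2 ,
\label{rate}
\end{equation}
where $\mathbf k$ is the transverse wave vector. For $g>0$, facets with $T=0$
emerge continuously as $\tau+as$ becomes negative, and they are linearly
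stable if $G\ge0$. For $g<0$ the bifurcation is subcritical. We therefore
confine the classification of fixed points to $g\ge0$.

\section{Anisotropic roughness exponents}

We use the conventions of SPJ. At a fixed point, the structure factor scales as
\begin{equation}
\widetilde C(q_\parallel,\mathbf q_\perp;t,\tau)=l^{-4+\eta}\,
\widetilde C\big(q_\parallel/l^{1+\Delta},\mathbf q_\perp/l;\,l^zt,\,
\tau/l^{1/\nu}\big).
\label{scaling}
\end{equation}
Height differences along the two axes grow with exponents $\chi_\perp$ and
$\chi_\parallel$. The structure factor along either axis behaves as
$q^{-(d+2\tilde\chi)}$. These four exponents are \cite{SPJ}
\begin{equation}
\chi_\perp=\frac{4-d-\Delta-\eta}{2},\quad
\chi_\parallel=\frac{\chi_\perp}{1+\Delta},\quad
\tilde\chi_\perp=\frac{4-d-\eta}{2},\quad
\tilde\chi_\parallel=\frac12\Big[\frac{4-\eta}{1+\Delta}-d\Big].
\label{chis}
\end{equation}
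We also use the parallel dynamic exponent $z_\parallel=z/(1+\Delta)$.

\section{Renormalization group analysis}

\subsection{Power counting and exact constraints}

The dynamic functional \cite{Janssen76,DeDominicis} is
\begin{equation}
\mathcal J=\int d^dx\,dt\,\Big\{\tilde h\,\partial_th
+J_\parallel\,\partial_\parallel\tilde h+\mathbf J\cdot\nabla\tilde h
-\tilde h^2\Big\}.
\end{equation}
With $\nabla\sim\kappa$, one has $\partial_\parallel\sim\kappa^2$,
$\partial_t\sim\kappa^4$, $h\sim\kappa^{-\varepsilon/2}$ and
$\tilde h\sim\kappa^{4-\varepsilon/2}$, where $\varepsilon=3-d$. At $d=3$ the
height is dimensionless. We must therefore keep all scalars of dimension at
most two in $J_\parallel$, and all vectors of dimension at most three in
$\mathbf J$. Apart from a constant, these are the terms in
Eq.~(\ref{currents}) and the vector $\nabla\partial_\parallel h$, which has the
same effect as the $\Omega$ term. Corrections to the noise are irrelevant.

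Three constraints hold to all orders. The first two were already used in
Refs.~\cite{SPJ,JS}.

(1) Every vertex carries a derivative on its $\tilde h$ leg. Hence
$\tilde h\partial_th$ and $\tilde h^2$ are not renormalized, and all
divergences can be absorbed in the parameters of Eq.~(\ref{currents}).

(2) The shift $h\to h+sx_\parallel$ only changes $\tau$ into $\tau+as$. Hence
$a$ and $\tau$ are renormalized by the same factor.

(3) \textit{The subspaces $a=0$ and $b=0$ are invariant, and $B$ is not
renormalized on either of them.} To see this, give the external $\tilde h$ leg
of a vertex function zero transverse momentum. This selects the counterterms
of $B$ and $b$. Such a leg can only be attached to a $b$ vertex, so both
counterterms contain a factor $b$. Likewise, an external $h$ leg with zero
transverse momentum selects the counterterms of $B$ and $a$, and can only be
attached to an $a$ vertex.

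Let $\ell=\ln(\kappa_0/\kappa)$ increase towards the infrared. We write a dot
for $d/d\ell$, and $\gamma_B=d\ln B/d\ell$, etc., for the running parameters.
Positive eigenvalues thus denote unstable directions. With
$\mathcal L=\kappa^{-\varepsilon}/(8\pi B^{1/2}K^{3/2})$, the dimensionless
couplings are
\begin{equation}
(\hat a,\hat b)=(a,b)\sqrt{\mathcal L/B},\quad
(\hat g,\hat G)=(g,G)\,\mathcal L,\quad
(\hat\sigma,\hat\rho)=(\sigma,\rho)\sqrt{\mathcal L/K},\quad
\hat\Omega=\Omega/\sqrt{BK}.
\label{dimless}
\end{equation}
We define
\begin{equation}
E\equiv d\ln\mathcal L/d\ell=\varepsilon-\tfrac12\gamma_B-\tfrac32\gamma_K .
\label{defE}
\end{equation}

By constraint (1) and dimensional analysis, $K\kappa^4\widetilde C$ depends
only on the couplings (\ref{dimless}) and on
$\sqrt{B/K}\,q_\parallel/\kappa^2$, $\mathbf q_\perp/\kappa$, $K\kappa^4t$ and
$\tau/(K\kappa^2)$. Since $\widetilde C$ is independent of $\kappa$, the
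scaling form (\ref{scaling}) follows at any fixed point, with
\begin{equation}
\eta=\gamma_K^*,\qquad z=4-\eta,\qquad
\Delta=1+\tfrac12(\gamma_B^*-\eta),\qquad 1/\nu=2-\eta+\gamma_\tau^* .
\label{exps}
\end{equation}

\subsection{The one-loop approximation}

In the rest of this section we drop the hats, so that $G=g-c^2/4$. The
Appendix gives
\begin{gather}
\gamma_B=-\tfrac12ab,\qquad \gamma_K=\tfrac14ab+Q,\qquad
\gamma_\tau=\gamma_a=-G-\tfrac14bc,\qquad \gamma_b=-G-\tfrac18c^2,
\label{gammas}\\
Q=\tfrac38\sigma^2+\tfrac7{16}\sigma\rho-\tfrac34\rho^2
-\tfrac1{16}(3a+b)\Omega\sigma+\tfrac1{32}(b-a)\Omega\rho
+\tfrac3{64}ac\,\Omega^2 .
\label{Q}
\end{gather}
Thus $E=\varepsilon-\frac18ab-\frac32Q$. The even couplings obey
\begin{align}
\dot a&=\tfrac12a\,\big[E-2G-\tfrac12b^2\big],\nonumber\\
\dot b&=\tfrac12b\,\big[E-2G-\tfrac14(a^2+b^2)\big],\label{even}\\
\dot G&=G\,\big[E-\tfrac94G+\tfrac5{16}(a^2-b^2)\big].\nonumber
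\end{align}
The odd couplings obey
\begin{equation}
\dot\rho=\tfrac12(E-\gamma_K)\rho+\delta\rho,\qquad
\dot\sigma=\tfrac12(E-\gamma_K)\sigma+\delta\sigma,\qquad
\dot\Omega=-\tfrac12(\gamma_B+\gamma_K)\Omega+\delta\Omega,
\label{odd}
\end{equation}
where
\begin{align}
\delta\rho&=\tfrac18(3ac-10g-2G)\rho+\tfrac1{16}(ac-7g)\sigma
+\tfrac1{64}(4ag+6cg-3ac^2)\Omega,\nonumber\\
\delta\sigma&=\tfrac1{16}c(a-b)\rho+\tfrac1{16}(7ac-25g-8G)\sigma
+\tfrac1{64}(20ag+10cg-9ac^2)\Omega,\label{deltas}\\
\delta\Omega&=\tfrac12(a-b)\rho-\tfrac18(5a+3b)\sigma
+\tfrac1{16}(c^2+2a^2)\Omega.\nonumber
\end{align}
No expansion in $\Omega$ has been made.

The odd couplings enter Eq.~(\ref{even}) only through $E$, which cancels from
the ratios $a^2:b^2:G$. In particular,
\begin{equation}
\frac{d}{d\ell}\ln\frac{a^2}{b^2}=\frac{a^2-b^2}{4}.
\label{key}
\end{equation}
Whichever of $|a|$ and $|b|$ is larger gains on the other. \textit{Every fixed
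point with $ab\neq0$ therefore has $a^2=b^2$ and is unstable}, with an
eigenvalue $a^2/4$.

Table~\ref{tab:fp} lists all nontrivial zeros of Eq.~(\ref{even}) with
vanishing odd couplings. The JS point is the stable zero within the subspace
$a=b$. Its instability has the small eigenvalue $2\varepsilon/37$.

\begin{table}[h]
\caption{Fixed points with $\Omega=\sigma=\rho=0$. All numbers are in units of
$\varepsilon$. The last column lists the positive eigenvalues of
Eq.~(\ref{even}).\label{tab:fp}}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & & $a^2$ & $b^2$ & $G$ & unstable directions\\ \hline
Folk--Iro--Schwabl \cite{FIS} & & 0 & 0 & 4/9 & 1/18,\ 1/18\\
smectic \cite{GP} & $b=a$ & 8/5 & 8/5 & 0 & 4/5,\ 2/5\\
JS \cite{JS} & $b=a$ & 8/37 & 8/37 & 16/37 & 2/37\\
SPJ \cite{SPJ} & $b=-a$ & 8/3 & 8/3 & 0 & 4/3,\ 2/3\\
$\mathcal S$ & $b=-a$ & 8/35 & 8/35 & 16/35 & 2/35\\
$\mathcal A$ & & 2/5 & 0 & 1/2 & none\\
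$\mathcal B$ & & 0 & 4 & 0 & none
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{The SPJ fixed point}

At the SPJ point $\delta\rho=\delta\sigma=0$. Equation~(\ref{odd}) then gives
the odd eigenvalues $\varepsilon,\varepsilon,0$. Together with
Table~\ref{tab:fp}, this makes four relevant directions besides $\tau$. Two of
the eigenvalues can be expressed through $\eta$ to all orders.

The SPJ nonlinearity is $a\,\partial_\parallel h\,\nabla^2h$. An external $h$
leg with zero parallel momentum, attached to this vertex, carries two powers
of transverse momentum. The $\tilde h$ leg always carries at least one. The
counterterm of $g$ has three $h$ legs and only four powers in all. To first
order in a perturbation, all three $h$ legs would therefore have to end on the
single inserted vertex, which no one-particle irreducible loop diagram allows.
So $g$ has no counterterm at this order, and $E^*$ is an eigenvalue.

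Next, $\rho$ and $\Omega$ are the only odd perturbations that preserve
transverse tilt invariance, so they mix only with each other. The $\rho$
vertex also puts two powers on each $h$ leg. A diagram with two such legs then
has at least five powers, one too many for the counterterm of $\rho$. So
$(E^*-\eta)/2$ is an eigenvalue.

Finally, $a$ is not renormalized in the SPJ theory \cite{SPJ}. The condition
$\dot a=0$ thus gives $E^*=\gamma_B^*$, and Eq.~(\ref{defE}) gives
$\gamma_B^*=2\varepsilon/3-\eta$. The two eigenvalues are
\begin{equation}
y_g=\tfrac23\varepsilon-\eta,\qquad y_\rho=\tfrac13\varepsilon-\eta .
\label{cross}
\end{equation}
With $\eta=-2\varepsilon/3+O(\varepsilon^2)$ they reduce to $4\varepsilon/3$
and $\varepsilon$, as found above.

\subsubsection{The flow with up-down symmetry}

Let $\Omega=\sigma=\rho=0$. Suppose first that $|b|<|a|$. Put $r=b^2/a^2$ and
$f=G/a^2$, and let a prime denote $a^{-2}d/d\ell$. Equation~(\ref{even})
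becomes
\begin{equation}
r'=\tfrac14r(r-1),\qquad f'=f\big[\tfrac1{16}(5+3r)-\tfrac14f\big],\qquad
(a^2)'=\varepsilon-a^2\big[2f+\tfrac12r\pm\tfrac18\sqrt r\,\big],
\label{rayA}
\end{equation}
where the sign is that of $ab$. The first equation gives $r\to0$. For $f>0$,
the second then gives $f\to5/4$, and the third gives $a^2\to2\varepsilon/5$.
Since $a^2$ stays bounded, this limit corresponds to $\ell\to\infty$.

For $|b|>|a|$, put $r=a^2/b^2$ and $f=G/b^2$, and let a prime denote
$b^{-2}d/d\ell$. Now
\begin{equation}
r'=\tfrac14r(r-1),\qquad f'=f\big[\tfrac1{16}(9r-1)-\tfrac14f\big],\qquad
(b^2)'=\varepsilon-b^2\big[2f+\tfrac14(1+r)\pm\tfrac18\sqrt r\,\big].
\label{rayB}
\end{equation}
For $f\geq0$ we get $r\to0$, $f\to0$ and $b^2\to4\varepsilon$.

Hence \textit{every trajectory with $G>0$ ends at $\mathcal A$ if $|a|>|b|$,
and at $\mathcal B$ if $|b|>|a|$}. The SPJ and JS theories both lie on the
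boundary between the two basins.

\subsubsection{Broken up-down symmetry}

At $\mathcal A$ and $\mathcal B$ the even and odd perturbations decouple to
linear order. The even eigenvalues are
\begin{equation}
\mathcal A:\ -\varepsilon,\ -\varepsilon/8,\ -\varepsilon/20;\qquad\qquad
\mathcal B:\ -\varepsilon,\ -\varepsilon/2,\ -\varepsilon/4 .
\end{equation}
For the odd ones, set $\mathbf o=(\rho,\sigma,a\Omega)$ at $\mathcal A$ and
$\mathbf o=(\rho,\sigma,b\Omega/2)$ at $\mathcal B$. Equation~(\ref{odd})
linearizes to $\dot{\mathbf o}=\varepsilon Y\mathbf o$, with
\begin{equation}
Y_{\mathcal A}=\frac1{80}\begin{pmatrix}-18&-19&6\\2&-41&18\\16&-20&6
\end{pmatrix},\qquad
Y_{\mathcal B}=\frac1{16}\begin{pmatrix}-12&-7&3\\-4&-17&5\\-16&-12&4
\end{pmatrix}.
\end{equation}
The two integer matrices have the characteristic polynomials
\begin{equation}
y^3+53y^2+686y+3600,\qquad y^3+25y^2+168y+128 .
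\end{equation}
All coefficients are positive, $53\cdot686>3600$, and $25\cdot168>128$. By the
Routh--Hurwitz criterion, every root has a negative real part. The eigenvalues
of $Y_{\mathcal A}$ are approximately $-0.46$ and $-0.10\pm0.07i$. Those of
$Y_{\mathcal B}$ are approximately $-0.054$ and $-0.75\pm0.07i$.

Thus $\mathcal A$ and $\mathcal B$ are stable in all six directions. Up-down
symmetry is restored at large scales, whereas detailed balance is not. Since
basins of attraction are open, the trajectories of the previous subsection
keep their limits when small odd couplings are added.

It remains to show that there is \textit{no other stable fixed point with
$g\ge0$}. If $a=b=G=0$, then $G$ has the eigenvalue $E$. Either
$\sigma=\rho=0$ and $E=\varepsilon$, or Eq.~(\ref{odd}) requires
$E=Q=2\varepsilon/5$. Both cases are unstable.

Otherwise, the fixed point must attract the ratios $a^2:b^2:G$, whose flow
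does not involve the odd couplings. There are four possibilities.
\begin{itemize}
\item The case $ab\ne0$ is excluded by Eq.~(\ref{key}).
\item If $a=b=0$ and $G>0$, then $a^2/G$ grows at the rate $G/4$.
\item If $b=0\ne a$, Eq.~(\ref{rayA}) allows $f=0$, which repels, and
$f=5/4$.
\item If $a=0\ne b$, Eq.~(\ref{rayB}) allows $f=-1/4$, which repels, and
$f=0$.
\end{itemize}
Only the rays through $\mathcal A$ and $\mathcal B$ remain.

On either ray, let $(a^2,b^2,G)$ be $\lambda>0$ times the entries of
Table~\ref{tab:fp}, and put $\mathbf n=\mathbf o/\sqrt\lambda$. There $Q$ is a
quadratic form in $\mathbf o$ with constant coefficients, and the full flow
reads
\begin{equation}
\dot\lambda=\lambda(E-\lambda),\qquad
\dot{\mathbf n}=\lambda\big[Y-\tfrac12Q(\mathbf n)\big]\mathbf n .
\end{equation}
A fixed point with $\mathbf n\ne0$ requires $Q(\mathbf n)/2$ to be a real
eigenvalue of $Y$, so $Q(\mathbf n)<0$. A perturbation along $\mathbf n$ then
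grows at the rate $-\lambda Q(\mathbf n)>0$. Stability therefore forces
$\mathbf n=0$ and $\lambda=\varepsilon$, which gives $\mathcal A$ or
$\mathcal B$.

\section{Results for the roughness exponents}

The one-loop stability matrices at $\mathcal A$ and $\mathcal B$ are
nonsingular, so both fixed points continue uniquely to all orders in
$\varepsilon$. By constraint (3) they remain in the subspaces $b=0$ and $a=0$,
respectively, where $\gamma_B=0$. Equations~(\ref{chis}) and (\ref{exps}) then
give, \textit{to all orders at both fixed points},
\begin{gather}
\Delta=1-\frac\eta2,\qquad z_\parallel=2,\qquad
\tilde\chi_\parallel=1-\frac d2,\nonumber\\
\chi_\perp=\frac\varepsilon2-\frac\eta4,\qquad
\chi_\parallel=\frac{\chi_\perp}{2\chi_\perp+d-1},\qquad
\tilde\chi_\perp=2\chi_\perp+\frac{d-2}{2}.
\label{main}
\end{gather}
Since $ab=Q=0$ at both points, Eq.~(\ref{gammas}) gives
$\eta=O(\varepsilon^2)$. Therefore
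\begin{equation}
\chi_\perp=\frac\varepsilon2+O(\varepsilon^2),\qquad
\chi_\parallel=\frac\varepsilon4+O(\varepsilon^2),\qquad
z=4+O(\varepsilon^2).
\end{equation}

To this order the roughness exponents are those of the linear theory, but
$\nu$ is not. At $\mathcal A$, constraint (2) and $\dot a=0$ give
$\gamma_\tau^*=-E^*/2$ to all orders. At $\mathcal B$ we use
Eq.~(\ref{gammas}). The results are
\begin{equation}
\mathcal A:\quad \frac1\nu=\frac{d+1}2-\frac\eta4=\chi_\perp+d-1;\qquad\qquad
\mathcal B:\quad \frac1\nu=2-\varepsilon+O(\varepsilon^2).
\end{equation}
Table~\ref{tab:exp} compares the four universality classes.

\begin{table}[h]
\caption{Exponents to first order in $\varepsilon$. Starred entries hold to
all orders.\label{tab:exp}}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $\eta$ & $\Delta$ & $\chi_\perp$ & $z_\parallel$ & $1/\nu$\\ \hline
SPJ & $-2\varepsilon/3$ & $1+\varepsilon$ & $(\varepsilon/3)^\star$ &
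$2-2\varepsilon/3$ & $2+2\varepsilon/3$\\
JS & $2\varepsilon/37$ & $1-3\varepsilon/37$ & $19\varepsilon/37$ &
$2+2\varepsilon/37$ & $2-22\varepsilon/37$\\
$\mathcal A$ & 0 & 1 & $\varepsilon/2$ & $2^\star$ & $2-\varepsilon/2$\\
$\mathcal B$ & 0 & 1 & $\varepsilon/2$ & $2^\star$ & $2-\varepsilon$
\end{tabular}
\end{ruledtabular}
\end{table}

The value $z_\parallel=2$ can also be seen directly from the Langevin
equation. Averaging Eq.~(\ref{langevin}) over periodic transverse coordinates,
denoted by $[\,\cdot\,]$, gives
\begin{equation}
\partial_t[h]=B\partial_\parallel^2[h]
+\tfrac12b\,\partial_\parallel[(\nabla h)^2]+[\xi].
\label{zero}
\end{equation}
For $b=0$ this equation is closed. In any dimension, and for any values of the
other couplings,
\begin{equation}
\widetilde C(q_\parallel,\mathbf 0;t)=e^{-Bq_\parallel^2|t|}/(Bq_\parallel^2).
\end{equation}
For $a=0$, the field $\nabla h$ obeys a closed equation that does not contain
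$[\xi]$. The response of $[h]$ to a transversely uniform flux is then exactly
that of the linear theory. The $b$ term in Eq.~(\ref{zero}) acts as an
additional, independent noise.

This leads to a second distinction between the two classes. Let
$X=Bq_\parallel^2\,\widetilde C(q_\parallel,\mathbf 0;0)$ be the ratio of the
structure factor to the static response, with the noise normalized as in
Eq.~(\ref{langevin}). Then $X=1$ for $b=0$ and $X\ge1$ for $a=0$. At the fixed
points, the Appendix gives
\begin{equation}
X_{\mathcal A}=1,\qquad
X_{\mathcal B}=1+\tfrac32\varepsilon\ln\tfrac43+O(\varepsilon^2).
\label{X}
\end{equation}

For a two-dimensional substrate, setting $\varepsilon=1$ gives the estimates
$\chi_\perp\simeq1/2$, $\chi_\parallel\simeq1/4$ and $z\simeq4$. The
corresponding SPJ values are $1/3$, $1/9$ and $14/3$. In addition,
$\tilde\chi_\parallel=0$ replaces their estimate $-2/9$, and it receives no
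higher-order corrections. Nor do the $d=2$ relations
$\chi_\parallel=\chi_\perp/(1+2\chi_\perp)$ and $z=2+4\chi_\perp$.

\section{Conclusions}

We have determined the one-loop flow of the most general conserved growth
equation at the transverse ripple threshold. The tilt-invariant and the
detailed-balance fixed points describe their own subspaces, but neither is
reached generically. For $g\ge0$ the only stable fixed points are $\mathcal A$
and $\mathcal B$, at which one of the two couplings between parallel and
transverse slopes vanishes. This one-way structure protects the parallel
tension from renormalization and produces the exponent
identities~(\ref{main}).

The analysis has the usual limits of an $\varepsilon$ expansion. The existence
and stability of $\mathcal A$ and $\mathcal B$ are established for small
$\varepsilon$, and their use in $d=2$ is an extrapolation. Each has an
eigenvalue close to $-0.05\,\varepsilon$, which higher orders could change
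appreciably at $\varepsilon=1$. We have not computed the $\varepsilon^2$ term
of $\eta$. Nor have we determined the fate of trajectories that reach $g<0$,
or of those with large odd couplings.

For experiments, the small eigenvalues imply slow crossovers. A nearly
tilt-invariant surface can show the SPJ exponents up to transverse lengths of
order $|g|^{-1/y_g}$, with $y_g$ given by Eq.~(\ref{cross}). The roughness
exponent $0.35$ of gold films, discussed in Ref.~\cite{SPJ}, could reflect such
a regime, but it is not the asymptotic value predicted here. The roughness
exponents alone will hardly separate $\mathcal A$, $\mathcal B$ and the JS
point. The exponent $\nu$ and the ratio $X$ are more sensitive tests.

\appendix
\section*{Appendix}

\subsection*{1. Method}

We set $B=K=1$ and write $h=\bar h+\phi$. The background $\bar h$ is static,
with slopes $s$ and $\mathbf p$. Time derivatives of the slopes are irrelevant
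by power counting. We abbreviate $H_{ij}=\partial_ip_j$, $m=H_{ii}$ and
$\mathbf e=\nabla s=\partial_\parallel\mathbf p$.

The one-loop vertex functions with one $\tilde h$ leg follow from averaging
the terms of Eq.~(\ref{currents}) that are quadratic in $\phi$, where $\phi$
obeys the equation linearized about $\bar h$. With
$S_{ij}=\langle\partial_i\phi\,\partial_j\phi\rangle$, $S=S_{ii}$ and
$U_i=\langle\partial_\parallel\phi\,\partial_i\phi\rangle$, this gives
\begin{equation}
\delta J_\parallel=\tfrac12bS,\qquad
\delta J_i=aU_i+\tfrac12gp_iS+gS_{ij}p_j+\tfrac12\sigma\partial_iS
+\rho\,\partial_j(S_{ij}-\delta_{ij}S).
\label{dJ}
\end{equation}

Write the linearized equation as $\partial_t\phi=-\hat\Gamma\phi+\xi$. The
stationary covariance solves $\hat\Gamma C+C\hat\Gamma^\dagger=2$. We use the
standard Weyl symbols, in which momenta are assigned symmetrically to the two
$\phi$ legs. Let $D=k_\parallel^2+k^4$, $P=\mathbf p\cdot\mathbf k$,
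$\mathcal H=k_iH_{ij}k_j$ and $\mathcal M=p_iH_{ij}k_j$. The symbol of
$\hat\Gamma$ is $R_0+R_1+iI$, with
\begin{gather}
R_0=D+Tk^2+ck_\parallel P+gP^2,\qquad I=(\Omega k_\parallel+\sigma P)k^2,
\nonumber\\
R_1=\alpha\,mk^2+(\sigma-2\rho)\mathcal H,\qquad \alpha=2\rho-\tfrac12\sigma .
\end{gather}
Gradient corrections to $I$ enter $C$ only at second order, and are included
in part 4 below.

The Moyal expansion of the covariance equation reads
$(R_0+R_1)C-\frac12\{I,C\}=1$ to first order in gradients. Here
$\{I,C\}=\partial_xI\cdot\partial_kC-\partial_kI\cdot\partial_xC$, summed over
all $d$ directions. Hence
\begin{equation}
C=\frac1{R_0}-\frac{R_1}{R_0^2}-\frac{\{I,R_0\}}{2R_0^3}+\dots,\qquad
S_{ij}=\int k_ik_jC,\qquad U_i=\int k_\parallel k_iC .
\label{C}
\end{equation}
The ordering corrections to the last two formulas are second derivatives of
$\int C$, whose divergent part is constant.

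We need only the coefficient of the logarithmic divergence at $d=3$, which is
the residue of the pole in dimensional regularization. It does not depend on
the momentum routing or on the shape of a cutoff. Integrating over
$k_\parallel$ first, and over a shell of logarithmic width $\ell$ in $k$, gives
\begin{equation}
\int\frac{k^4}{D^2}=L\equiv\frac{\ell}{8\pi},\qquad
\int\frac{k^8}{D^3}=\frac{3L}4,\qquad
\int\frac{k_\parallel^2k^4}{D^3}=\frac L4,\qquad
\int\frac{k_\parallel^2k^8}{D^4}=\int\frac{k_\parallel^4k^4}{D^4}=\frac L8 .
\end{equation}
Under the integrals, $k_ik_j\to k^2\delta_{ij}/2$ and
$k_ik_jk_lk_n\to k^4(\delta_{ij}\delta_{ln}+\delta_{il}\delta_{jn}
+\delta_{in}\delta_{jl})/8$. All corrections below are quoted in units of $L$.

\subsection*{2. Uniform slopes}

In $C=1/R_0$, shift $k_\parallel\to k_\parallel-cP/2$ as in Eq.~(\ref{rate}),
and expand in $Tk^2+GP^2$. This gives
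\begin{equation}
S^{(0)}_{ij}=-\tfrac12T\delta_{ij}-\tfrac18G(p^2\delta_{ij}+2p_ip_j),\qquad
U^{(0)}_i=-\tfrac12c\,S^{(0)}_{ij}p_j .
\label{S0}
\end{equation}
With $F=g-ac/2$, Eq.~(\ref{dJ}) becomes
\begin{equation}
\delta J_\parallel=-\tfrac12b\big(T+\tfrac12Gp^2\big),\qquad
\delta J_i=-p_i\big[\tfrac12(g+F)T+\tfrac18(2g+3F)Gp^2\big].
\end{equation}
Inserting $T$ from Eq.~(\ref{defG}) and comparing with Eq.~(\ref{currents}),
we find
\begin{gather}
\delta B=-\tfrac12ab,\qquad \frac{\delta b}{b}=-\tfrac12(g+G),\qquad
\frac{\delta a}{a}=\frac{\delta\tau}{\tau}=-\tfrac12(g+F),\nonumber\\
\delta g=-\tfrac12g(g+F+G)-\tfrac34FG .
\end{gather}
Since $g=G+c^2/4$ and $F=G+(b^2-a^2)/4$,
\begin{equation}
\delta G=\delta g-\tfrac12c\,\delta c+\tfrac14c^2\delta B
=-G\big[\tfrac94G+\tfrac5{16}(b^2-a^2)\big].
\end{equation}
With Eq.~(\ref{dimless}), these results give Eq.~(\ref{even}) and all of
Eq.~(\ref{gammas}) except $\gamma_K$.

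\subsection*{3. First order in gradients}

The terms of the Poisson bracket that can produce a divergence are
\begin{align}
\{I,R_0\}={}&(4\sigma k^4-2\Omega ck_\parallel^2)\mathcal H
-2k_\parallel\big[\Omega gk^2\mathcal M+(2\Omega g+\sigma c)P\mathcal H\big]
\nonumber\\
&+\big[2\sigma-\Omega(c+2a)\big]k_\parallel k^2\,\mathbf e\cdot\mathbf k .
\end{align}
Insert this in Eq.~(\ref{C}) and expand $R_0=D+ck_\parallel P+\dots$ to first
order in $\mathbf p$. The result is
\begin{align}
S^{(1)}_{ij}&=-\big(\tfrac12\alpha+\tfrac18\beta\big)m\,\delta_{ij}
-\tfrac14\beta H_{ij},\label{S1}\\
U^{(1)}_i&=\big(\tfrac14c\alpha+\tfrac18\beta'\big)mp_i
+\big(\tfrac18\Omega g+\tfrac14\beta'\big)H_{ij}p_j
-\tfrac1{16}\big[2\sigma-\Omega(c+2a)\big]e_i,\nonumber
\end{align}
where
\begin{equation}
\beta=\tfrac52\sigma-2\rho-\tfrac14\Omega c,\qquad
\beta'=c\big(\tfrac32\sigma-\rho\big)-\tfrac38\Omega c^2+\tfrac12\Omega g .
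\end{equation}
The last two terms of Eq.~(\ref{dJ}) require the gradients of Eq.~(\ref{S0}):
\begin{equation}
\partial_iS^{(0)}=-(g+G)H_{ij}p_j-ae_i,\qquad
\partial_jS^{(0)}_{ij}=\tfrac12\partial_iS^{(0)}-\tfrac14G\,mp_i .
\end{equation}

At tree level, $J_i$ contains $\rho\,mp_i+(\sigma-\rho)H_{ij}p_j$. The
correction to $\Omega$ is the coefficient of $m$ in $\delta J_\parallel$ plus
that of $e_i$ in $\delta J_i$. Therefore
\begin{align}
\delta\rho&=a\big(\tfrac14c\alpha+\tfrac18\beta'\big)
-g\big(\alpha+\tfrac38\beta\big)-\tfrac14\rho G,\nonumber\\
\delta\sigma-\delta\rho&=a\big(\tfrac18\Omega g+\tfrac14\beta'\big)
-\tfrac14g\beta-\tfrac12(\sigma-\rho)(g+G),\\
\delta\Omega&=-\tfrac12b\big(\alpha+\tfrac12\beta\big)-\tfrac12a(\sigma-\rho)
-\tfrac1{16}a\big[2\sigma-\Omega(c+2a)\big].\nonumber
\end{align}
Substituting $\alpha$, $\beta$ and $\beta'$ yields Eq.~(\ref{deltas}).

\subsection*{4. Renormalization of $K$}

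Take $s=\tau=0$ and an infinitesimal
$\mathbf p\propto\mathbf q\,e^{i\mathbf q\cdot\mathbf r_\perp}$. The tree-level
current is then $J_i=Kq^2p_i$. Let $D_\pm$ be $D$ evaluated at
$\mathbf k\pm\mathbf q/2$. To linear order in $\mathbf p$ and second order in
$\mathbf q$, the covariance equation is solved by
\begin{equation}
\delta C=-\frac{ck_\parallel P+R_1+\Lambda\big[i\sigma k^2P
+\frac12(a-b)k_\parallel\,\mathbf p\cdot\mathbf q\big]}{D_+D_-(1+i\Theta)},
\end{equation}
with $\Lambda=2k^2\,\mathbf k\cdot\mathbf q/D$ and
$\Theta=\Omega k_\parallel\,\mathbf k\cdot\mathbf q/D$. Its first-order part,
\begin{equation}
\delta C^{(1)}=-\frac{R_1}{D^2}
-\frac{(2\sigma k^4-\Omega ck_\parallel^2)\mathcal H}{D^3},
\end{equation}
agrees with Eq.~(\ref{C}). Its second-order part is
\begin{equation}
\delta C^{(2)}=ck_\parallel P\Big[\frac{2(\mathbf k\cdot\mathbf q)^2+k^2q^2}{D^3}
-\frac{4k^4(\mathbf k\cdot\mathbf q)^2}{D^4}\Big]
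-(a-b)\frac{k_\parallel k^2(\mathbf k\cdot\mathbf q)(\mathbf p\cdot\mathbf q)}{D^3}
-i\Theta\,\delta C^{(1)} .
\end{equation}
The three terms give, in order,
\begin{equation}
U_i^{(2)}=q^2p_i\Big[\frac c8-\frac{a-b}8
-\Omega\Big(\frac\sigma8+\frac\rho{16}-\frac{3\Omega c}{64}\Big)\Big].
\end{equation}
The $\sigma$ and $\rho$ terms of Eq.~(\ref{dJ}) contribute through
Eq.~(\ref{S1}), with $\partial_im=\partial_jH_{ij}=-q^2p_i$. Altogether,
\begin{equation}
\delta K=\frac{ab}4-a\Omega\Big(\frac\sigma8+\frac\rho{16}
-\frac{3\Omega c}{64}\Big)+\frac\sigma2\Big(\alpha+\frac\beta2\Big)
-\rho\Big(\frac\alpha2+\frac\beta8\Big)=\frac{ab}4+Q .
\end{equation}

\subsection*{5. Checks}

Without odd couplings, the case $b=-a$, $g=0$ reproduces the SPJ flow, with
their $u^2=2a^2$. The case $b=a$ reproduces Eqs.~(3.12)--(3.15) of
Ref.~\cite{JS}, with their $x=a^2$ and $y=G$.

For $a=b$ and $\Omega=\sigma=0$, the dynamics is a gradient flow even when
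$\rho\ne0$. It must remain one, and Eq.~(\ref{deltas}) indeed gives
$\delta\sigma=\delta\Omega=0$.

For $a=b$, $G=0$ and $\sigma=a\Omega$, the $\Omega$ and $\sigma$ terms combine
into $\Omega\nabla^2[\partial_\parallel h+\frac12a(\nabla h)^2]$. This has the
rotational invariance of a smectic \cite{GP}, which requires
$\delta\sigma=a\,\delta\Omega$. According to Eq.~(\ref{deltas}), both sides
equal $-\frac58a^3\Omega$.

\subsection*{6. The ratio $X$ at $\mathcal B$}

Let $D_\pm$ now denote $D$ at $k_\parallel\pm q_\parallel/2$. To leading order,
the autocorrelation of $(\nabla h)^2$ at wave vector $(q_\parallel,\mathbf 0)$
is $2\int k^4e^{-(D_++D_-)|t|}/(D_+D_-)$. Solving Eq.~(\ref{zero}) gives the
convergent integral
\begin{equation}
X-1=\frac{b^2q_\parallel^2}{2}\int
\frac{k^4}{D_+D_-(q_\parallel^2+D_++D_-)} .
\end{equation}
At $d=3$ it is independent of $q_\parallel$, and $b^2=8\pi\hat b^2$. Put
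$q_\parallel=2$ and $\zeta=k_\parallel+ik^2$, extend the integral to the whole
$\zeta$ plane, and set $v=|\zeta|^2$. Then
\begin{equation}
X-1=\frac{\hat b^2}{2\pi}\int\frac{(\mathrm{Im}\,\zeta)^2\,d^2\zeta}
{|\zeta^2-1|^2(|\zeta|^2+3)}
=\frac{\hat b^2}{4}\int_0^\infty\frac{\min(v,1)\,dv}{(1+v)(3+v)}
=\frac38\hat b^2\ln\frac43 .
\end{equation}
With $\hat b^2=4\varepsilon$, this is Eq.~(\ref{X}).

\end{document}
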